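# Stress correlations in amorphous solids beyond Gaussian field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1/r^d$ stress correlations of amorphous solids have been derived either from Gaussian field theories, or from isotropy together with an assumed size of stress fluctuations. Here it is proved that correlations cannot decay faster than this in any smooth stress ensemble with interactions of integrable range, on any locally rigid network, in any dimension $d\ge2$. Convexity, isotropy and weak coupling are not needed: the Gaussian correlator, evaluated with the mean curvature of the action, is an exact lower bound. The result is then extended to strictly repulsive forces with non-convex weights, by showing that an upper bound on stress fluctuations forces a lower bound. Finally, the 3D Beltrami volume is shown not to be holographic.

---

Glasses and granular packings have stress correlations that decay as $1/r^d$. DeGiuli explained this with a field theory of inherent states [1,2], extending work of Henkes and Chakraborty [3]. The theory imposes mechanical equilibrium (ME) on a local action and truncates the action by power counting. Its anisotropic counterpart is the tensor gauge theory of Nampoothiri *et al.* [4], which is also Gaussian. Lemaître gave a rigorous route that avoids field theory [5], later extended to friction [6]. It requires isotropy, and it assumes that stress fluctuations are normal.

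Both routes leave the same question open. ME is compatible with short-range correlations: if the Airy stress function is smoothed white noise, the stress has correlations of finite range. One must therefore show that interactions cannot suppress large-scale stress fluctuations in this way. The question is hardest for repulsive forces, where positivity makes the action singular.

Rigorous guidance comes from scalar interface models. Brascamp, Lieb and Lebowitz bounded their fluctuations from below for smooth potentials [7]. Gaussian scaling limits are known for a class of non-convex potentials [8], and for convex potentials of the Laplacian [9]. Miłoś and Peled treated hard constraints without convexity in 2D [10], but relied on reflection positivity, which we do not have.

In this Letter we answer the question non-perturbatively. Theorem 1 treats smooth weights. It transfers the inequality of [7] to stresses on random networks, so that the geometry need not be marginalized. Theorem 2, the main result, treats repulsive forces with general finite-range weights, and needs a new argument, given in the Appendices.

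**Stress Correlators:** Let $\sigma(r)$ be a statistically homogeneous, smooth, symmetric and solenoidal field of finite variance, with pressure $p=\mathrm{tr}\,\sigma/d$. A *test field* $\phi$ is a smooth symmetric tensor field of compact support. We write

$$(\phi,\sigma)=\int\phi:\sigma,\qquad \phi_L(r)=L^{-d/2}\phi(r/L),\qquad V_L[\phi]=\mathrm{Var}\,(\phi_L,\sigma).$$

Since $\nabla\cdot(\sigma\cdot r)=dp$, the mean pressure in a ball $B_R$ equals the mean normal stress on its surface. Let $\mathcal C(R)$ be the average of $\langle\sigma_{nn}(Rn)\,p(0)\rangle_c$ over unit vectors $n$. Then

$$|B_R|\,\mathcal C(R)=\int_{B_R}\langle p(r)p(0)\rangle_c\,dr. \tag{1}$$

Take a smooth, radial, non-increasing $\chi$ of compact support with $\int\chi^2=1$. The function $W=\chi*\chi$ is radial and decreases from $W(0)=1$, and (1) gives

$$V_L[\chi\mathbb 1/d]=\int_0^\infty dx\,[-W'(x)]\;|B_{Lx}|\,\mathcal C(Lx). \tag{2}$$

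Thus the amplitude of the $1/r^d$ tail, averaged over scales, equals the pressure variance. This holds without isotropy, and it reduces the problem to a lower bound on $V_L$.

**Ensembles of inherent states:** Particles at $r_i$ are joined by bonds $e=ij$, with direction $n_e$, length $\ell_e\le D$ and central force $f_e$. A displacement $u$ stretches a bond by $\delta_e(u)=n_e\cdot(u_j-u_i)$. Forces are *balanced*, or form a *self-stress*, if $\sum_ef_e\delta_e(u)=0$ for all finitely supported $u$. For balanced forces the stress

$$\sigma(r)=\sum_ef_e\,n_en_e\int_eK(r-r')\,dl'$$

is exactly solenoidal. Here $K$ is a smooth, compactly supported kernel of unit mass.

Let $\omega$ denote the geometry, together with any other variables that we choose to hold fixed. The law of $(\omega,f)$ is homogeneous, and everything built from $\omega$ is translation covariant. The correlations of $\omega$ are unrestricted.

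We call the network *locally rigid* if two conditions hold. First, the $r_i$ are the vertices of a triangulation with uniformly bounded and non-degenerate simplices. Second, the piecewise linear interpolation $\tilde u$ of any displacement satisfies

$$\mathrm{sym}\nabla\tilde u(r)=\sum_e\rho_e(r)\,\delta_e(u), \tag{3}$$

with uniformly bounded symmetric tensors $\rho_e(r)$ that vanish farther than $D$ from $e$. If all edges of the triangulation are bonds, (3) holds with $\rho_{ij}=-\ell_{ij}\,\mathrm{sym}(\nabla H_i\nabla H_j)$, where $H_i$ are the hat functions, as in Regge calculus [11]. The fcc lattice also qualifies, because its octahedra are rigid.

A *stress ensemble* with action $S$ is a law with the following property: given $\omega$ and the forces outside any bounded region, the balanced forces inside have density proportional to $e^{-S}$. This includes states at criticality or phase coexistence. Define

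$$h(r,r')=\sum_{e,e'}\rho_e(r)\frac{\partial^2S}{\partial f_e\partial f_{e'}}\rho_{e'}(r'),\qquad\Lambda=\int\langle h(0,r)\rangle\,dr. \tag{4}$$

Let $T_k$ be the space of symmetric tensors with $s\cdot k=0$. Let $\Gamma(\hat k)$ be the inverse of the quadratic form $\Lambda$ on $T_k$, extended by zero on the orthogonal complement. If the form is singular, use $\Lambda+t$ and let $t\downarrow0$. This $\Gamma$ is the correlator of the Gaussian theory with coupling $\Lambda$.

**Theorem 1.** *Let the network be locally rigid. Suppose that $e^{-S}$ is $C^1$ in the forces, that $S$ is $C^2$ wherever it is finite, and that $\int\langle|h(0,r)|\rangle\,dr<\infty$. Then $\Lambda\ge0$ on each $T_k$, and for every test field*

$$\liminf_{L\to\infty}V_L[\phi]\ \ge\ \int\frac{d^dk}{(2\pi)^d}\;\phi(k)^*:\Gamma(\hat k):\phi(k). \tag{5}$$

*Proof.* Let $s$ be a solenoidal test field and put $v_e=\int\rho_e:s_L$. By (3), $\sum_ev_e\delta_e(u)=\int s_L:\nabla\tilde u=0$, so $v$ is a finitely supported self-stress. Let $\partial$ be the derivative along $f\to f+tv$, and set $X=\partial S$ and $Y=(\phi_L,\sigma)$.

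For a uniform strain $M$, (3) reads $\sum_e\rho_e\,\ell_e\,(n_e\cdot M\cdot n_e)=M$. Since $\phi_L$ varies on the scale $L$, this gives $\partial Y=(s,\phi)+O(1/L)$. By dominated convergence,

$$\langle\partial X\rangle=\iint s_L(r):\langle h(0,r'-r)\rangle:s_L(r')\ \longrightarrow\ (s,\Lambda s).$$

On each line $f+tv$ the conditional density $P(t)\propto e^{-S}$ obeys $PX^2=P''+P\,\partial X$ where $P>0$. The derivative $P'$ vanishes at zeros of $P$, and an integrable $P$ cannot keep growing toward either infinity. Integration therefore gives $\langle X^2\rangle\le\langle|\partial X|\rangle<\infty$.

For $F=1,X,Y$, the product $FP$ and its derivative are now integrable, and $FP$ vanishes at zeros of $P$. Hence $\langle FX\rangle=\langle\partial F\rangle$. In particular $(s,\Lambda s)=\lim\langle X^2\rangle\ge0$. The Cramér–Rao inequality $\mathrm{Var}(Y-X)\ge0$ becomes

$$\liminf V_L[\phi]\ge2(s,\phi)-(s,\Lambda s).$$

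We may take $s(k)=(k^2\mathbb 1-kk)\cdot\Psi(k)\cdot(k^2\mathbb 1-kk)$ for any test field $\Psi$. These fields are dense among square-integrable solenoidal fields, since a solenoidal field orthogonal to all of them vanishes at every $k\ne0$. So $\Lambda\ge0$ on $T_k$, and maximizing over $s$ gives (5). ∎

Let $\Gamma_p>0$ be the angular average of $\mathbb 1:\Gamma:\mathbb 1/d^2$. Combining (2) and (5), and integrating over $dL/L$ for the second inequality, we obtain

$$\limsup_{R\to\infty}|B_R|\,\mathcal C(R)\ge\Gamma_p,\qquad\liminf_{R\to\infty}\frac1{\log R}\int_{B_R}|\mathcal C(|r|)|\,dr\ge d\,\Gamma_p. \tag{6}$$

*The interactions and the correlations of stress cannot both be integrable.* This threshold is sharp. In the Gaussian theory with coupling $|k|^{-\kappa}$, $0<\kappa<1$, interactions decay as $r^{-d+\kappa}$ and correlations as $r^{-d-\kappa}$.

For $d=2,3$, the shear correlator $\langle\sigma_{xy}(r)\sigma_{xy}(0)\rangle_c$ is itself non-integrable. Otherwise its spectral density would be continuous, and by (5) positive near $k=0$. Since $k_j\sigma_{jy}=0$, the total spectral weight of the components $\sigma_{jy}$ would there be at least a constant times $k_x^2/(k^2-k_x^2)$. This is not integrable for $d\le3$, contradicting finite variance.

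Theorem 1 also applies to true energy minima with no Edwards hypothesis. Consider a random elastic landscape, of the kind used in mesoscopic models [12], on a locally rigid reference network:

$$E(u)=E_0[\delta(u)]+\sum_e\xi_e\,\delta_e(u).$$

Here $E_0$ is local, random and possibly non-convex. The $\xi_e$ are independent of each other and of all else, with density $e^{-U}$, where $U\in C^2$ and $\langle|U''|\rangle<\infty$.

Adding a self-stress to $\xi$ leaves $E(u)$ unchanged. It therefore cannot change the minimum reached by a quench, an anneal, or any other homogeneous protocol that sees only the landscape. Include $E_0$ and the final elongations in $\omega$. The forces $f_e=\partial E_0/\partial\delta_e+\xi_e$ then form a stress ensemble with $S=\sum_eU(f_e-\partial E_0/\partial\delta_e)$. So (5) and (6) hold with the same $\Lambda$ for every such protocol.

**Results. 2D:** On the triangular and fcc lattices, the $d(d+1)/2$ forces per site are linear coordinates for the local stress. These lattices, with a random origin, regularize any Lagrangian $\mathcal L(\sigma,\nabla\sigma,\dots)$. For uniform $s$, the forces $\int\rho_e:s$ are uniform and have stress $s$. Gradient terms thus drop out of (4), leaving

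$$\Lambda=\langle\partial^2\mathcal L/\partial\sigma\,\partial\sigma\rangle. \tag{7}$$

When $\mathcal L$ is a positive quadratic form, Fourier transformation shows that (5) is an equality. Its constant cannot be improved.

In 2D, $T_k$ is spanned by $tt$, with $t$ the unit vector normal to $k$, so $\Gamma=tttt/(tt:\Lambda:tt)$. Add $\frac14\zeta\,\mathrm{tr}^4\sigma$ to the Lagrangian of [1],

$$\mathcal L_0=\alpha:\sigma+\gamma\det\sigma+\tfrac12\eta\,\mathrm{tr}^2\sigma+\tfrac12g\,\sigma:\sigma.$$

Then

$$\Gamma_p=\frac1{4\,[\eta+g+3\zeta\langle\mathrm{tr}^2\sigma\rangle]}.$$

At $\zeta=0$ this is the amplitude found in [1]. As a bound it holds at any $\zeta>0$, including the double-well case $\eta+g<0$.

**Results. 3D:** The cubic term in $\mathcal L_0$ must be stabilized, for example by $\frac14\zeta(\sigma:\sigma)^2$. With $\bar\sigma_{kk}=\hat k\cdot\langle\sigma\rangle\cdot\hat k$, (7) gives, for $s\in T_k$,

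$$s:\Lambda:s=(\eta+\gamma\bar\sigma_{kk})\,\mathrm{tr}^2s+\big(g-\gamma\bar\sigma_{kk}+\zeta\langle\sigma:\sigma\rangle\big)\,s:s+2\zeta\langle(\sigma:s)^2\rangle. \tag{8}$$

If this form is isotropic, equal to $\eta_*\mathrm{tr}^2s+g_*\,s:s$, then $\Gamma$ is the correlator of [1] with couplings $\eta_*$ and $g_*$, and $\Gamma_p=2/[9(2\eta_*+g_*)]$.

**Results. Repulsive forces:** We now confine forces to $0<f_e<f_m\le\infty$, as in the force network ensemble [13]. Let $m(f)=\min(f,f_m-f)$ be the *margin* of a force. The weight jumps at the walls, so Theorem 1 does not apply. We assume the following.

(a) $S$ is a sum of finite-range terms and is $C^2$ up to the walls. Its first two derivatives are bounded by a fixed polynomial in the nearby forces. It need not be convex.

(b) The network is locally rigid and *redundant*. That is, for each set $A$ of at most three bonds and each $e\in A$, there is a self-stress $w^{A,e}$ equal to $1$ on $e$ and $0$ on the rest of $A$, uniformly bounded and supported within $D$ of $e$. The triangular and fcc lattices are redundant (Appendix 5).

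(c) The mean forces $f^0=\langle f\,|\,\omega\rangle$ have margin at least $c_0>0$. Forces near the origin have moments of all orders, and their margins have some negative moment.

We say that the stress *self-averages with exponent* $\theta$ if, for some $q\ge1$ and every test field,

$$\Big\langle\Big|L^{-d}\int\phi(r/L):(\sigma-\langle\sigma\rangle)\,dr\Big|^q\Big\rangle=O(L^{-\theta}). \tag{9}$$

This is only an upper bound. Normal fluctuations at order $q$ give $\theta=qd/2$.

**Theorem 2.** *Assume (a)–(c). If (9) holds with $\theta>d$, then (5) and (6) hold with some finite $\Lambda$. For $f_m=\infty$ on the triangular or fcc lattice, $\theta>3/2$ suffices.*

**Corollary.** *Assume only (a)–(c). The stress correlator is not $O(r^{-d-\kappa})$ for any $\kappa>0$. For $f_m=\infty$ on the triangular or fcc lattice, it is neither integrable nor $o(r^{-d})$.*

*Proof.* Suppose that the correlator is $O(r^{-d-\kappa})$, with $\kappa<1$. The identity $\int_{B_R}\sigma_{ij}=\oint r_j\sigma_{il}n_l$ shows that its integral vanishes, so $V_L=O(L^{-\kappa})$. This is (9) with $q=2$ and $\theta=d+\kappa$. Theorem 2 then gives $\liminf V_L>0$ for the pressure, a contradiction.

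If the correlator is integrable or $o(r^{-d})$, then $V_L=O(\log L)$, and (9) holds for every $\theta<d$. On the two lattices Theorem 2 gives (6), again a contradiction. ∎

The idea behind Theorem 2 is as follows. A bond of margin $\varepsilon$ contributes about $\varepsilon^{-2}$ to $\Lambda$, but redundancy lets a self-stress bypass any two such bonds. It is then enough to show that clusters of three are rare. A cluster is entropically costly whenever a surrounding box has room to relieve it. Self-averaging provides that room, so small stress fluctuations undermine themselves.

**Holography:** In (8) the keramicity $\gamma$ acts at nonzero wavevector. This conflicts with the statement in [1,2] that the Beltrami volume $\int\det\sigma$ is a boundary quantity in 3D, and that statement is incorrect. For compactly supported $\psi$, the field $\sigma=p\mathbb 1+t(\mathbb 1\nabla^2\psi-\nabla\nabla\psi)$ is in ME and has boundary tractions independent of $t$. Yet the $t^2$ coefficient of $\int\det\sigma$ is $p\int(\nabla^2\psi)^2\neq0$.

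The standard plane-wave test for null Lagrangians [14] shows that no other function of $\sigma$ can take its place. If $\int F(\sigma)$ is holographic and $F\in C^2$, its second variation about a uniform stress vanishes, so $F''=0$ on every $T_k$. For $d\ge3$, any two tensors $aa$ and $bb$ lie in a common $T_k$. Such tensors span the symmetric tensors, so $F$ is affine. The Maxwell–Cremona area is special to 2D.

**Conclusion:** Long-range stress correlations follow from ME and locality, with no Gaussian truncation, isotropy, or assumed lower bound on fluctuations. They survive the restriction to repulsive forces.

The results are lower bounds. No upper bound holds in the generality of Theorem 1, since an arbitrary independent self-stress can be added to $f$ and included in $\omega$. For repulsive forces $\Lambda$ is not explicit, and on general disordered networks the step from the exponent $d$ to the full statement (6) uses (9). We have not treated friction or the isostatic limit. Packings whose forces are fixed by the particle positions are not stress ensembles at fixed geometry, and remain to be understood.

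---

## Appendices: proof of Theorem 2

A bond is *weak* if $m(f_e)<\varepsilon$. Let $P_3(\varepsilon)$ be the probability that three weak bonds lie within $3D$ of the origin. Appendix 1 derives Theorem 2 from the estimate

$$P_3(\varepsilon)=O(\varepsilon^{2+\kappa})\quad\text{for some }\kappa>0, \tag{A1}$$

and Appendices 2–5 prove it. Constants $C,c$ never depend on $\varepsilon$, $N$ or $M$.

**Appendix 1. Bypassing weak bonds:** We split the singular weight into a mixture of smooth ones, an idea used for other purposes in [8,15]. Choose smooth functions $\pi_j\ge0$, $j\ge0$, with $\sum_j\pi_j^2=1$ on $(0,f_m)$, such that:

- each $\pi_j$ vanishes near the walls;
- for $j\geq1$, $\pi_j$ is supported in $m<C2^{-j}$;
- $|\pi_j'|\le C2^j$ and $|\pi_j''|\le C4^j$.

Given the forces, assign each bond an independent label $j_e$ with probability $\pi_{j_e}(f_e)^2$, and add the labels to $\omega$. The law of the stress is unchanged. The conditional weight becomes $e^{-S}\prod_e\pi_{j_e}(f_e)^2$, which is $C^1$ across the walls.

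Let $A(r)$ be the two bonds of highest label within $3D$ of $r$, with ties broken by position. Set

$$\rho'_e(r)=\rho_e(r)-\sum_{e'\in A(r)}\rho_{e'}(r)\,w_e^{A(r),e'}.$$

Each $w$ is balanced, so $\rho'$ satisfies (3), now with range $3D$. It is bounded, and it vanishes on $A(r)$.

We apply Theorem 1 with $\rho'$. The contribution of $S$ to $\int\langle|h|\rangle$ is finite by (a) and (c). The labels add diagonal terms

$$|(\log\pi_j^2)''|\le C4^j/\pi_j^2,$$

and the denominator cancels against the probability of the label $j$. A bond of label $j$ enters $h(0,r)$ only if two other bonds within $3D$ of the origin have labels at least $j$. The added contribution is thus at most $C\sum_j4^jP_3(C2^{-j})$, which is finite by (A1). This gives (5), and hence (6).

**Appendix 2. Room in a box:** We use the Poincaré–Korn inequality in $L^1$ [16]. On a cube of side $\ell$, any $u\in W^{1,1}$ differs from some rigid motion by at most $C\ell\|\mathrm{sym}\nabla u\|_{L^1}$ in $L^1$. Apply it to $\tilde u$ and use (3). For each cube $U$ of side $\ell\ge D$ we get a rigid motion $u^U$ with

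$$\sum_{i\in U}|u_i-u^U(r_i)|\le C\ell\sum_{e\text{ within }CD\text{ of }U}|\delta_e(u)|. \tag{A2}$$

Fix a small $a>0$ and a large $\nu$. Let $Q$ be a cube of side $N$, and let $kQ$ denote its concentric dilation by $k$. Put $L=N^{1-2a}$ and $\hat Q=4^{J+1}Q$, with $J$ a constant chosen below. The forces $f'=f-f^0$ are balanced; call their stress $\sigma'$.

Take a smooth, compactly supported $\Theta$ with $\sum_{x\in\mathbb Z^d}\Theta(y-x)=1$. The *windows* of $Q$ are the components of

$$L^{-d}\int\Theta(y)\,\sigma'\,dr\quad\text{and}\quad L^{-d}\int\Theta(y)\,y_i\,\sigma'\,dr,\qquad y=r/L-x,\quad Lx\in\hat Q.$$

Call $Q$ *regular* if $f,f^0\le N^a$ and $m(f)\ge N^{-\nu'}$ throughout $2\hat Q$. By (c) and Markov's inequality, $\nu'$ can be chosen, independently of $J$, so that $Q$ is irregular with probability $O(N^{-\nu})$. We fix $J>\nu'/a$.

Call $Q$ *good* if it is regular and all its windows are at most $N^{-a}$ in absolute value. There are $O(N^{2ad})$ windows. By Jensen's inequality, (9) also holds for $\sigma'$. Hence

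$$\mathbb P\big(\text{some window exceeds }\tfrac12N^{-a}\big)=O(N^{-\theta+O(a)}). \tag{A3}$$

Here and below, the constants in $O(a)$ depend only on $d$, $q$, $\theta$ and the degree of the polynomial in (a).

**Lemma 1.** *If $N$ is large and $Q$ is good, there are balanced forces $\hat f$ equal to $f$ outside $\hat Q$, with positive margin everywhere, margin at least $c_0/4$ in $4Q$, and $\hat f\le CN^a$ in $\hat Q$.*

*Proof.* Let $U_k=4^kQ$. Take smooth cutoffs $0\le\chi^k\le1$, equal to $1$ on $U_k$, supported in $2U_k$, and varying on the scale of $U_k$. Let $\chi_e^k$ be the average of $\chi^k$ over the two ends of $e$. We claim that for $k\le J$ and every $u$,

$$\Big|\sum_e\chi_e^kf'_e\,\delta_e(u)\Big|\le\tau\mathcal M,\qquad\tau=CN^{-a},\quad\mathcal M=\sum_{e\subset U_{k+1}}|\delta_e(u)|. \tag{A4}$$

Neither side changes under rigid motions, so by (A2) we may assume $\sum_{i\in3U_k}|u_i|\le CN\mathcal M$. Since $f'$ does no work on the displacement $\chi^k(r_i)u_i$, the sum in (A4) equals

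$$-\sum_ef'_e\,[\chi^k(r_j)-\chi^k(r_i)]\;n_e\cdot(u_i+u_j)/2.$$

Split this sum into pieces with the partition of unity $\Theta$, evaluated at bond midpoints. We estimate it in three steps.

1. In piece $x$, replace $u$ by the rigid motion $u^x$ that (A2) gives on a surrounding cube of side $O(L)$. Since $|f'|\le N^a$ and $|\nabla\chi^k|\le C/N$, the total error is at most $CN^a(L/N)\mathcal M$. As the $u^x$ are affine, they also satisfy $\sum_xL^d\sup|u^x|\le CN\mathcal M$, each supremum being over its piece.
2. Replace $\chi^k(r_j)-\chi^k(r_i)$ by $\ell_e\,n_e\cdot\nabla\chi^k(Lx)$. The error is at most $CN^a(L/N^2)\,N\mathcal M$.
3. Each piece is now a linear combination of windows, with coefficients at most $CL^d\sup|u^x|/N$. Coarse-graining changes each window by only $O(N^a/L)$. The pieces therefore sum to at most $CN^{-a}\mathcal M$.

Since $L/N=N^{-2a}$, this proves (A4).

By (A4) and the Hahn–Banach theorem on $\ell^1$, there are forces $c^k$ supported in $U_{k+1}$, with $|c^k|\le\tau$, such that $c^k-\chi^kf'$ is balanced. Define

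$$\hat f=f+\sum_{k=1}^Jt_k\,(c^k-\chi^kf'),\qquad t_k=\tfrac14(\tau/c_0)^{k-1}.$$

For large $N$ we have $\sum_kt_k\le1/2$. The margin is concave and 1-Lipschitz, so

$$m(\hat f)\ge\tfrac12m(f)+\sum_kt_k\big(c_0\chi^k-\tau1_{U_{k+1}}\big)\ge\tfrac12m(f)+\tfrac14c_01_{U_1}-t_J\tau\,1_{\hat Q}.$$

In the last step each negative term is absorbed by the next positive one, because $t_{k+1}c_0=t_k\tau$. Finally, $t_J\tau=O(N^{-aJ})$ is less than $\frac12N^{-\nu'}\le\frac12m(f)$ in $\hat Q$. ∎

**Appendix 3. Entropic cost of weak bonds:** Condition on $\omega$ and on the forces outside $\hat Q$. The remaining forces range over an affine space of dimension $O(N^d)$, which we call a fiber. If the fiber contains a good configuration, Lemma 1 supplies a point $\hat f$ in it. We fix one such point for the whole fiber.

More generally, let $\mathcal E$ be a set of bonds in $2Q$. Let $\hat f$ be any point of the fiber with positive margins, with $\sum_{e\subset\hat Q}\hat f_e\le CN^{d+a}$, and with margin at least $\mu$ within $D$ of $\mathcal E$.

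Call $A\subset\mathcal E$ *admissible* if $|A|\le3$, or if its bonds are more than $2D$ apart. In both cases (b) provides the dual self-stresses $w^{A,e}$. Let $Z_M$ count the admissible sets of $M$ weak bonds.

**Lemma 2.** *There is $N_+=N^{d+O(a)}$ with the following property, for large $N$. If $C\varepsilon/\mu\le\lambda\le1/2$ and $\lambda\max_{\hat Q}\hat f\le CN^a$, then for any event $B$*

$$\langle Z_M1_{\rm good}1_B\rangle\le\Big(\frac{C\varepsilon}{\lambda\mu}\Big)^Me^{\lambda N_+}\,\mathbb P(B^+). \tag{A5}$$

*Here $B^+$ is the set of configurations within $\ell^1$ distance $\lambda N_+$ of a point of $B$ in the same fiber.*

*Proof.* We work in one fiber. Take a good $f\in B$, an admissible set $A$ of $M$ weak bonds, and integers $1\le k_e\le c\lambda\mu/\varepsilon$ for $e\in A$. Put

$$z=f+\sum_{e\in A}\pm k_e\varepsilon\,w^{A,e},\qquad f^*=(1-\lambda)z+\lambda\hat f,$$

with each sign chosen to push $f_e$ through its nearest wall. For small $c$ we have $|z-f|\le\lambda\mu/2$, and $z-f$ is supported where $m(\hat f)\ge\mu$. So $f^*$ has positive margins.

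The map $(f,A,k)\mapsto f^*$ is at most $C^M$ to one. Indeed, $f^*$ determines $z$. The bonds on which $z$ violates the constraints include $A$ and lie within $D$ of $A$. There are at most $CM$ of them, which leaves at most $2^{CM}$ choices of $A$. Given $A$, the value $z_e$ determines the sign and $k_e$, because $m(f_e)<\varepsilon$.

For fixed $A$, signs and $k$, the Jacobian is at least $e^{-C\lambda N^d}$. Since $M\mu\le\sum\hat f_e$, we have $\|f^*-f\|_1\le C\lambda N^{d+a}$. On the segment from $f$ to $f^*$, all forces in $2\hat Q$ are $O(N^a)$. Hence, by (a), $|S(f^*)-S(f)|\le\lambda N^{d+O(a)}$.

Now integrate $e^{-S(f)}$, change variables to $f^*\in B^+$, and sum over $A$, the signs and the $\lfloor c\lambda\mu/\varepsilon\rfloor^M$ values of $k$. This gives (A5) in the fiber. Averaging over fibers completes the proof. ∎

**Appendix 4. Sum over scales:** Let $Y(Q)$ be the volume of the set of points of $Q$ that lie within $3D$ of three weak bonds. It is additive, and $\langle Y(Q)\rangle=N^dP_3$. Fix a small $b>0$, take $a\ll b$ and $\nu=3/b$, and put $N_0=\varepsilon^{-b}$.

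Divide a very large cube dyadically down to side $N_0$. The large cube is good with probability tending to one, by (A3). When it is, each point lies in a smallest good cube, which either has side $N_0$ or has a child that is not good. For $N>N_0$, let $B$ be the event that some child of $Q$ has a window above its threshold. For $N=N_0$, let $B$ be the sure event. Then

$$P_3\le\sum_{N=2^jN_0}\Big[N^{-d}\langle Y(Q)1_{\rm good}1_B\rangle+CN^{-\nu}\Big]. \tag{A6}$$

The terms $N^{-\nu}$, which account for irregular children, sum to $O(\varepsilon^3)$. Set $\beta=2d$ and $N_1=\varepsilon^{-2(1-b)/\beta}$. We may assume $\theta<\beta$. Let $\mathcal E$ be all bonds in $2Q$, so that $\mu=c_0/4$.

*Small cubes, $N\le N_1$.* Use $Y\le CZ_3$, and apply Lemma 2 with $M=3$ and $\lambda=1/N_+$. This is allowed because $a\ll b$. A change of $\ell^1$ norm at most one moves a window by $O(L^{-d})\ll N^{-a}$, so (A3) bounds $\mathbb P(B^+)$ when $N>N_0$. Thus

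$$N^{-d}\langle Y1_{\rm good}1_B\rangle\le C\varepsilon^3N^{\beta-\theta+O(a)}. \tag{A7}$$

At $N=N_0$ the factor $N^{-\theta}$ is absent, and the term is $O(\varepsilon^{3-O(b)})$.

*Large cubes, $N>N_1$.* Apply Lemma 2 to the sure event. Take $\lambda$ to be a multiple of $\varepsilon$ large enough that the ratio in (A5) is below $1/e$, and take $M=\lceil\lambda N_++N^a\rceil$. Then

$$\mathbb P(\text{good},\ Z_M\ge1)\le e^{-N^a}.$$

Any $CM$ bonds contain an admissible set of $M$ bonds, so $Z_M=0$ implies $Y\le CM$. Since $N^{-d}\le\varepsilon^{1-b}$ in this range,

$$N^{-d}\langle Y1_{\rm good}1_B\rangle\le CMN^{-d}\,\mathbb P(B)+e^{-N^a}\le C\varepsilon^{1-b}N^{-\theta+O(a)}. \tag{A8}$$

The sums of (A7) and (A8) are both dominated by $N\approx N_1$. Therefore

$$P_3=O\big(\varepsilon^{1+2\theta/\beta-O(b)}+\varepsilon^{3-O(b)}\big).$$

For small $b$, this is (A1) whenever $\theta>\beta/2=d$.

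**Appendix 5. Triangular and fcc lattices:** A *wheel* is a lattice hexagon with force $+1$ along its six spokes and $-1$ along its rim. It is a self-stress at any radius.

*Redundancy.* Let $k_1,k_2,k_3$ be the projections of $k$ on three bond vectors of the triangular lattice that sum to zero. On bonds of direction $1$, the unit wheel has Fourier transform $-4\sin(k_2/2)\sin(k_3/2)$, and cyclically for the others.

Suppose that $\sum_{e\in A}c_ev_e=0$ for every unit wheel $v$. Let $F_i=\sum c_ee^{ik\cdot r_e}$, summed over the bonds of $A$ with direction $i$ and midpoint $r_e$. Then

$$F_1\sin\tfrac{k_2}2\sin\tfrac{k_3}2+F_2\sin\tfrac{k_3}2\sin\tfrac{k_1}2+F_3\sin\tfrac{k_1}2\sin\tfrac{k_2}2=0.$$

Each $F_i$ must vanish on the line $k_i=0$, so a nonzero $F_i$ has at least two terms. In a nontrivial relation at least two of the $F_i$ are nonzero, so at least four bonds are involved. Any three bonds can therefore be loaded independently by finitely many wheels.

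The bounds in (b) are uniform. Start from a wheel through $e$, and change it only when another bond of $A$ meets the current support. This happens at most twice, so only finitely many patterns arise. In the fcc lattice, use the wheels of a close-packed plane through $e$. In both cases we enlarge $D$ as needed.

*Force chains.* For each bond $e$ and large $N$ there is a self-stress $v$, supported within $N$ of $e$, with

$$v\ge-1,\qquad v_e\ge cN^{d-1},\qquad\|v\|_1\le CN^d. \tag{A9}$$

In 2D, average the wheels centered at an end of $e$ over radii between $cN$ and $2cN$. Their rims are disjoint, so the average equals $1$ on the inner spokes, is at least $-C/N$ everywhere, and has $\ell^1$ norm $O(N)$. Rescaling gives (A9).

In 3D, start from this planar self-stress. Its negative part lies on $O(N)$ lattice lines. Cancel it on each line by adding $C/N$ times a larger averaged wheel, with its spokes along that line, in the other close-packed plane containing the line. Each bond lies in a bounded number of these planes. The sum is therefore at least $-C/N^2$, is at least $1$ on $e$, and has norm $O(N)$. Rescaling again gives (A9).

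Now let $f_m=\infty$ and fix $x\in Q$. Add to $\hat f$ a small multiple of (A9) for each bond within $5D$ of $x$. Margins remain positive. Lemma 2 now applies, with $\mathcal E$ the bonds within $3D$ of $x$, to $\mu=cN^{d-1}$, $M=3$ and $\lambda=1/N_+$. The probability that $Q$ is good, $B$ occurs, and there are three weak bonds near $x$ is at most $C\varepsilon^3N^{3+O(a)}\mathbb P(B^+)$.

Averaging over $x$ gives (A7) with $\beta=3$. The rest of Appendix 4 holds with this $\beta$, so $\theta>3/2$ suffices. This completes the proof of Theorem 2. ∎
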